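\documentclass[aps,prl,preprint,amssymb,amsmath,nofootinbib]{revtex4}
\usepackage{hyperref}
\newcommand{\re}{\,{\rm Re}\,}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Unitarity, a Narrow Vector Boson Near the Z-pole\\ and the LEP--SLD Asymmetry Puzzle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that unitarity forces the interference of the Z-boson with any number of unmixed vector bosons to cancel on the Z-pole in the sum over final states. As a consequence, the $Z'$ proposed by Derm\'\i\v sek, Kim and Raval shifts the left-right asymmetry and $R_b$ in the direction opposite to the published one, leaving each about $3\sigma$ from the data. We then find a solution that respects unitarity: a narrow $Z'$ at 91.7 GeV, with a small mass mixing and with couplings orthogonal to those of the Z-boson. It has four parameters instead of five, and its predictions, including initial state radiation, are obtained in closed form. It describes the left-right asymmetry together with the forward-backward asymmetry of the b-quark at all three LEP energies. For seven asymmetries it gives $\chi^2\simeq 3$, compared to 16.3 in the standard model and 8.5 for the best small shift of the Z couplings. Its production rate at hadron colliders is 11 times smaller than that of the original $Z'$.
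\end{abstract}

\maketitle

{\bf Introduction.}
With the Higgs mass known, the standard model (SM) predicts every Z-pole observable, and almost all of them agree with the data~\cite{EWWG,Gfitter}. One old discrepancy has survived. The weak mixing angles obtained from the forward-backward asymmetry of the b-quark at LEP, $A_{FB}^b$, and from the hadronic left-right asymmetry at SLD, $A_{LR}^{\rm had}$, differ by $3.2\sigma$, and the SM lies between them~\cite{EWWG,Chanowitz}. The question is now being revisited with archived LEP data~\cite{Flux}.

Most explanations shift the couplings of the Z-boson, through mixing with new fermions~\cite{CTW} or with a $Z'$~\cite{HV,LLWW}. These hardly change the energy dependence of $A_{FB}^b$, whose largest deviation is 2 GeV above the peak. A $Z'$ under the Z-peak, coupled mainly to the b-quark, was suggested by Caravaglios and Ross~\cite{CR}. Derm\'\i\v sek, Kim and Raval (DKR)~\cite{DKR1,DKR2} found that such a particle, with five free parameters, lowers the $\chi^2$ of twelve observables from 22.1 to 4.6. To our knowledge this is still the best fit to these data.

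In that fit the $Z$ and $Z'$ propagate independently. However, overlapping resonances with a common decay channel mix through the absorptive part of the self-energy~\cite{Pilaftsis,CDD}. For a nearly degenerate $Z'$ this was used in Refs.~\cite{QT,LY} to derive constraints from the line shape. Here we work out its consequences for the asymmetry puzzle.

We prove a sum rule that holds for any number of $Z'$ bosons without mass mixing, and show that the DKR fit violates it. The sum rule also points to a different solution, which we calculate analytically. It fits the data as well as the original proposal appeared to, with one parameter fewer and a much smaller coupling to the b-quark.

{\bf $\bf Z'$ model.}
We add a mass mixing to the interactions of Ref.~\cite{DKR1}:
\begin{equation}
{\cal L}\supset \delta m^2 Z_\mu Z'^\mu+\sum_{f=e,b}Z'_\mu\,\bar f\gamma^\mu\,(g'^f_LP_L+g'^f_RP_R)\,f .
\label{eq:L}
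\end{equation}
The corresponding couplings of the Z-boson are $(g_L^e,g_R^e)=(-0.1989,\,0.1715)$ and $(g_L^b,g_R^b)=(-0.3119,\,0.0573)$. We define
\[
g_f^2=(g_L^f)^2+(g_R^f)^2,\qquad A_f=\frac{(g_L^f)^2-(g_R^f)^2}{g_f^2},\qquad S_f=-\frac{2g_L^fg_R^f}{g_f^2},
\]
and use $A_e=0.1474$, $A_b=0.9346$, $S_e=0.989$ and $S_b=0.356$. The other inputs are $m_Z=91.1875$ GeV, $\gamma_Z\equiv\Gamma_Z/m_Z=0.02736$, $e^2=0.0975$, and the Z branching ratios $B_b=0.1512$, $B_e=0.0336$ and $B_{\rm had}=0.699$.

Let $j,k$ label massless fermions of definite chirality, $e_L,e_R,b_L,\dots$, and let $\vec g_k=(eQ_k,g_k,g'_k,\dots)$ collect their couplings to all neutral vector bosons. Resumming fermion loops gives the s-channel helicity amplitudes
\begin{equation}
M_{jk}=\vec g_j^{\,T}\Delta\,\vec g_k,\qquad
\Delta^{-1}=s-{\cal M}^2+is\sum_k\rho_k\,\vec g_k\,\vec g_k^{\,T},
\label{eq:prop}
\end{equation}
and cross sections $\sigma_{jk}\propto\rho_k|M_{jk}|^2$. Here $\rho_k=N_c/24\pi$, times the QCD correction for quarks. The slowly varying real parts of the loops are absorbed in the mass matrix ${\cal M}^2$ and in the couplings, defined at $s=m_Z^2$. The identity $\Delta^\dagger-\Delta=\Delta^\dagger(\Delta^{-1}-\Delta^{\dagger-1})\Delta$ gives the optical theorem,
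\[
-\im M_{jj}=s\sum_k\rho_k|M_{jk}|^2 .
\]
It requires the off-diagonal imaginary terms in Eq.~(\ref{eq:prop}). These are fixed by the couplings and remain when $\delta m^2=0$.

{\bf $\bf Z'$ near the Z-pole.}
Suppose that the Z-boson has no off-diagonal entries in ${\cal M}^2$. The number of other vector bosons, their masses and their couplings are arbitrary, and they may also decay to new light fermions with $g_k=0$. At $s=m_Z^2$ the Z row of $\Delta^{-1}$ is then purely absorptive, and the Z component of $\Delta^{-1}\Delta\,\vec g_j=\vec g_j$ reads
\[
im_Z^2\sum_k\rho_k\,g_kM_{jk}=g_j .
\]
Since $\gamma_Z=\sum_k\rho_kg_k^2$, the pure Z amplitude $M^Z_{jk}=g_jg_k/(im_Z\Gamma_Z)$ satisfies the same equation. Subtracting the two, we find that the remainder $R_{jk}=M_{jk}-M^Z_{jk}$ obeys
\begin{equation}
\sum_k\rho_k\,g_kR_{jk}=0 .
\label{eq:sumrule}
\end{equation}
The interference with the Z-boson therefore cancels in the sum over final states, and
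\begin{equation}
\sum_k\rho_k|M_{jk}|^2=\sum_k\rho_k|M^Z_{jk}|^2+\sum_k\rho_k|R_{jk}|^2 .
\label{eq:bound}
\end{equation}
{\it Without mass mixing, the total cross section on the Z-pole cannot fall below its pure Z value, for either electron helicity.} This is an application of a general property of K-matrix poles: at the pole, the vector of its couplings is an eigenvector of the S-matrix.

The data prefer a decrease. For right-handed electrons the cross section into a final state $F$ is proportional to $\sigma_F(1-A_{LR}^F)$. The values in Table~\ref{tab:fit} put it $0.47\%$ below the SM for hadrons and about $1.2\%$ below for electrons. If the new bosons couple only to $e$ and $b$, the $\mu$, $\tau$ and neutrino channels have a common relative shift. This is $-0.51\%$, from $R_\mu^0=20.785(33)$ and the $\tau$-polarization value $A_e=0.1498(49)$~\cite{EWWG}. Weighting by branching ratios and neglecting correlations,
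\[
\delta\sigma_R^{\rm tot}/\sigma_R^{\rm tot}=-(0.50\pm0.25)\% .
\]
By Eq.~(\ref{eq:bound}), unmixed bosons can lower this pole cross section only by canceling part of the photon exchange, which is contained in $R_{jk}$. In the $e$ and $b$ channels the photon accounts for just $0.03\%$ of $\sigma_R^{\rm tot}$. The DKR predictions in Table~\ref{tab:fit} lower the right-handed hadronic cross section by $0.21\%$ with no compensation in other channels, and so they violate Eq.~(\ref{eq:bound}).

It is easy to see what their Lagrangian gives instead. Let $\xi_k=g'_k/g_k$, and let a bar denote the average weighted by Z branching ratios. Omitting the photon, at $s=m_Z^2$ we have
\[
\Delta^{-1}=m_Z\Gamma_Z\begin{pmatrix}i&i\bar\xi\\ i\bar\xi&\;-y+i\,\overline{\xi^2}\end{pmatrix},\qquad y=\frac{m_{Z'}^2-m_Z^2}{m_Z\Gamma_Z},
\]
and therefore
\begin{equation}
\frac{M_{jk}}{M^Z_{jk}}=1+\frac{(\xi_j-\bar\xi)(\xi_k-\bar\xi)}{\overline{\xi^2}-\bar\xi^{\,2}+iy}.
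\label{eq:unmixed}
\end{equation}
The best fit of Ref.~\cite{DKR1} has $m_{Z'}=92.2$ GeV, $g'^e_{L,R}=(0.0059,\,0.0073)$ and $g'^b_{L,R}=(0.040,\,-0.54)$. Thus $\xi^e_{L,R}=(-0.0297,\,0.0426)$, $\xi^b_{L,R}=(-0.128,\,-9.42)$, $y=0.816$, $\overline{\xi^2}=0.441$ and $\bar\xi=-0.0653$. The electron coupling induced through $\bar\xi$ is larger than the direct one.

If $\bar\xi$ is set to zero by hand, Eq.~(\ref{eq:unmixed}) gives $\delta A_{LR}^{\rm had}=+0.0030$ and $\delta R_b=+0.0007$, close to the published $+0.0028$ and $+0.0009$. If it is kept, the cross sections for $(e_L,e_R)$ are multiplied by $(0.9909,\,0.9986)$ for b-quarks and by $(1.0024,\,1.0072)$ for other quarks, so that
\begin{equation}
\delta A_{LR}^{\rm had}=-0.0027,\qquad \delta R_b=-0.0017 .
\label{eq:flip}
\end{equation}
Both shifts change sign, and both observables end up about $3\sigma$ below the data.

To obtain a solution we remove the absorptive mixing and allow a real one. We choose
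\begin{equation}
(g'^f_L,\,g'^f_R)=\lambda_f\,(-g_R^f,\,g_L^f),\qquad f=e,b,
\label{eq:orth}
\end{equation}
which makes $\bar\xi=0$. The mass mixing then rotates the effective Z couplings without changing their size at first order, and so it can raise $A_{LR}$ while leaving the rates alone. Direct $Z'$ exchange interferes with the Z-boson only in $A_{FB}$. If the $Z'$ lies between the peak and the upper LEP energy, this interference has the same sign at $-2$ and $+2$ GeV, as the data suggest. The four parameters are $m_{Z'}$, $\lambda_e$, $\lambda_b$ and $\delta m^2$.

{\bf Analytic calculation.}
Let $x=(s-m_Z^2)/(s\gamma_Z)$ and $\mu=\delta m^2/(m_Z\Gamma_Z)$. Up to relative corrections of order $\gamma_Z$, the $Z$--$Z'$ block of $\Delta^{-1}$ is
\[
s\gamma_Z\begin{pmatrix}x+i&-\mu\\-\mu&\;x-y+i\gamma_0\end{pmatrix},\qquad\gamma_0=B_b\lambda_b^2+B_e\lambda_e^2 .
\]
Its inverse is the SM Z propagator plus $rr^T/[s\gamma_Z(x-a)]$, where $r=(\mu/(x+i),\,1)$ and $a=y-i\gamma_0+\mu^2/(x+i)$. With a relative error of order $\mu^2$ we replace $a$ by its value at the $Z'$ pole,
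\[
a=x'-i\gamma,\qquad \gamma\simeq\gamma_0+\mu^2/(1+x'^2).
\]

For each fermion we use the basis $(g_L^f,g_R^f)/g_f$, $(-g_R^f,g_L^f)/g_f$ in helicity space. In units of the Z exchange amplitude, $e^+e^-\to f\bar f$ is then described by the matrix
\begin{gather}
m=\begin{pmatrix}1+u&w\\ v&d\end{pmatrix},\qquad
u=\frac{\mu^2}{(x+i)(x-a)},\qquad v=\frac{\mu\tilde\lambda}{x-a},\qquad w=\frac{\mu\lambda_f}{x-a},\nonumber\\
d=q_f\,(x+i)+\delta d,\qquad \delta d=\tilde\lambda\lambda_f\,\frac{x+i}{x-a},
\label{eq:m}
\end{gather}
whose rows refer to the electron. The photon enters in two places. Its exchange contributes to $d$ with
\[
q_f=\gamma_Z\,e^2Q_eQ_f\,\frac{(g_L^e-g_R^e)(g_L^f-g_R^f)}{g_e^2\,g_f^2},\qquad q_b=0.0175,\quad q_e=0.077 .
\]
In addition, eliminating the photon from Eq.~(\ref{eq:prop}) by block inversion shifts $g'_j$ by $-ie^2Q_j\sum_k\rho_kQ_kg'_k$ at leading order. This replaces $\lambda_e$ by
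\[
\tilde\lambda=\lambda_e-i\eta,\qquad \eta=B_bq_b\lambda_b+B_eq_e\lambda_e .
\]
In Eq.~(\ref{eq:m}) one sets $\lambda_f=\tilde\lambda$ for $f=e$, and $\lambda_f=0$ for $f\neq e,b$. The remaining photon terms are discussed below.

In this basis helicity is the matrix $h_f=\left(\begin{smallmatrix}A_f&S_f\\S_f&-A_f\end{smallmatrix}\right)$. The cross section is proportional to ${\rm Tr}\,m^\dagger m/(x^2+1)$. The numerators of $A_{LR}$, of the SLD final state asymmetry $A_f$, and of $\frac43A_{FB}$ are obtained by replacing $m^\dagger m$ with $m^\dagger h_em$, $m^\dagger mh_f$ and $m^\dagger h_emh_f$. Since $\lambda_b$ will be about 20 times larger than $\lambda_e$ and $\mu$, we keep products of two $Z'$ amplitudes only when they contain $\lambda_b^2$. The shifts from the SM are
\begin{align}
\delta\sigma_f/\sigma_f&=2\re\av{u}+n,\qquad\quad n\equiv\av{|w|^2}+\av{\delta|d|^2},\nonumber\\
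\delta A_{LR}^f&=2S_e\re\av{v+w^*d}-2A_e\av{\delta|d|^2},\nonumber\\
\delta A_f&=2S_f\re\av{w}-2A_f\,n,\label{eq:shifts}\\
\tfrac23\,\delta A_{FB}^f&=S_eA_f\re\av{v-w^*d}+A_eS_f\re\av{w}+S_eS_f\re\av{\delta d}-A_eA_f\av{|w|^2},\nonumber
\end{align}
where $\delta|d|^2=|d|^2-q_f^2(x^2+1)$. The bilinear terms are kept only for $f=b$. In particular, $\delta R_b=R_b(1-R_b)\,n$, $\delta R_e/R_e=R_b\,n$, and $\delta\sigma_{\rm had}/\sigma_{\rm had}=2\re\av{u}+R_b\,n$.

The brackets denote an average over initial state radiation, which is important because of the radiative return to the $Z'$. We use the exponentiated soft photon spectrum, following Cahn's treatment of the Z-peak~\cite{Cahn}. At a collision energy corresponding to $x_E$, the point $x=x_E-t$ has weight proportional to $t^{\beta-1}/(x^2+1)$, with $t>0$ and $\beta=(2\alpha/\pi)[\ln(m_Z^2/m_e^2)-1]=0.1077$. From
\[
\int_0^\infty\frac{t^{\beta-1}\,dt}{x_E-t-c}=-\frac{\pi}{\sin\pi\beta}\,(c-x_E)^{\beta-1},\qquad \im c\ne0,
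\]
and $1/(x^2+1)=-\im[1/(x+i)]$ we obtain, on the principal branch,
\begin{equation}
\left\langle\frac{x^2+1}{x-c}\right\rangle=-\frac{(c-x_E)^{\beta-1}}{\im(-i-x_E)^{\beta-1}} .
\label{eq:ISR}
\end{equation}
For $c=-i$ this is $\av{x}-i$. We denote its value for $c=a$ by $W$. Partial fractions, and one derivative with respect to $c$, give
\begin{align}
T&\equiv\Big\langle\frac1{x-a}\Big\rangle=\frac{W-\av{x}-a}{1+a^2},&
P&\equiv\Big\langle\frac{x+i}{x-a}\Big\rangle=1+(a+i)T,\nonumber\\
V&\equiv\Big\langle\frac1{x+i}\Big\rangle=\frac1{2i}\Big[1-(1-\beta)\frac{\av{x}-i}{x_E+i}\Big],&
L&\equiv\Big\langle\frac1{|x-a|^2}\Big\rangle=-\frac{\im T}{\gamma}.
\label{eq:avs}
\end{align}
These determine everything in Eq.~(\ref{eq:shifts}):
\begin{gather}
\av{u}=\mu^2\,\frac{T-V}{a+i},\qquad \av{v}=\mu\tilde\lambda T,\qquad \av{w}=\mu\lambda_fT,\qquad\av{\delta d}=\tilde\lambda\lambda_fP,\nonumber\\
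\av{|w|^2}=\mu^2\lambda_b^2L,\qquad \av{\delta|d|^2}=2q_b\lambda_b\re(\tilde\lambda W)-\lambda_b^2|\tilde\lambda|^2\,\frac{\im W}{\gamma},\label{eq:entries}\\
\re\av{w^*d}=\mu\lambda_b\Big\{q_b\,(\re P+2\im T)+\lambda_b\big[\lambda_e(\re T+x'L)+\eta L\big]\Big\}.\nonumber
\end{gather}

We evaluate the shifts at the energies of the LEP heavy flavor averages, $\sqrt s=89.55$, $91.26$ and $92.94$ GeV. For pole ratios and asymmetries we use the shift at the peak energy, where most of the data were taken. The line shape parameters are those that a Breit--Wigner fit through the three points would return. Varying $\sigma^0_{\rm had}/(x^2+1)$ gives the three linear equations
\begin{equation}
\frac{\delta\sigma_{\rm had}}{\sigma_{\rm had}}=\frac{\delta\sigma^0_{\rm had}}{\sigma^0_{\rm had}}+4\re V\,\frac{\delta m_Z}{\Gamma_Z}+2(1+\im V)\,\frac{\delta\Gamma_Z}{\Gamma_Z}.
\label{eq:shape}
\end{equation}

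For a direct comparison we use the twelve observables, the uncorrelated $\chi^2$ and the SM predictions of Ref.~\cite{DKR1}. Those predictions assume $m_h=117$ GeV, but their $A_e$ is close to a recent global fit value, $0.1470(4)$~\cite{Fit26}. We update one measurement. After corrections to the LEP luminosity, $\sigma^0_{\rm had}=41.4802(325)$ nb~\cite{Voutsinas,JJ}, instead of $41.541(37)$ nb.

\begin{table}[t]
\caption{Steps of the calculation for the parameters in Eq.~(\ref{eq:point}). The lower two blocks refer to $f=b$ and are in units of $10^{-4}$.}
\label{tab:steps}
\begin{tabular}{lccc}
\hline\hline
$\sqrt s$ [GeV] & 89.55 & 91.26 & 92.94\\
\hline
$x_E$ & $-1.349$ & $0.058$ & $1.365$\\
$\av{x}$ & $-1.563$ & $-0.118$ & $0.789$\\
$W$ & $\;-1.789-0.0365i\;$ & $\;-2.597-0.271i\;$ & $\;1.955-0.770i\;$\\
$T$ & $-0.540-0.012i$ & $-2.478-0.268i$ & $0.678-0.612i$\\
$P$ & $0.796-0.523i$ & $0.266-2.486i$ & $1.858+0.406i$\\
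$V$ & $-0.461-0.325i$ & $-0.027-0.948i$ & $0.336-0.488i$\\
\hline
$2\re\av{u}$ & $2.4$ & $-2.9$ & $0.2$\\
$\re\av{v}$ & $3.2$ & $14.6$ & $-4.2$\\
$\re\av{w}$ & $-61$ & $-278$ & $76$\\
$\re\av{\delta d}$ & $-113$ & $-53$ & $-253$\\
$\av{|w|^2}$ & $0.4$ & $8.4$ & $19.2$\\
$\av{\delta|d|^2}$ & $10.3$ & $25.3$ & $27.0$\\
$\re\av{w^*d}$ & $2.2$ & $-0.3$ & $-8.1$\\
\hline
$\delta A_{FB}^b$ & $-63$ & $-31$ & $-126$\\
$\delta R_b$ & $1.8$ & $5.7$ & $7.8$\\
$\delta\sigma_{\rm had}/\sigma_{\rm had}$ & $4.7$ & $4.3$ & $10.1$\\
\hline\hline
\end{tabular}
\end{table}

{\bf The solution.}
We take
\begin{equation}
x'=0.40,\qquad\lambda_e=-0.027,\qquad\lambda_b=0.51,\qquad\mu=0.022,
\label{eq:point}
\end{equation}
for which $\gamma=0.040$ and $\eta=0.0013$. In physical terms,
\begin{gather*}
m_{Z'}=91.69~{\rm GeV},\qquad\Gamma_{Z'}=0.10~{\rm GeV},\qquad\delta m^2=5.0~{\rm GeV}^2,\\
g'^e_{L,R}=(0.0046,\,0.0054),\qquad g'^b_{L,R}=(-0.029,\,-0.159).
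\end{gather*}
This point was chosen by hand, and we do not claim that it minimizes the $\chi^2$.

Table~\ref{tab:steps} lists the steps from Eq.~(\ref{eq:ISR}) to the shifts. On the peak, $A_{LR}$ rises by $0.0029$ for final states other than $b\bar b$, and by $0.0027$ for the sum over hadrons. For the electron final state $\re\av{\delta d}=3.7\times10^{-4}$, which gives $\delta A_{FB}^{0,e}=0.0012$. Equation~(\ref{eq:shape}) gives $\delta\sigma^0_{\rm had}/\sigma^0_{\rm had}=4.2\times10^{-4}$, $\delta m_Z=0.5$ MeV and $\delta\Gamma_Z=0.8$ MeV, all within the experimental errors.

The predictions are compared with the data in Table~\ref{tab:fit}. The three measurements of $A_{FB}^b$ are reproduced within $0.3\sigma$, and $A_{LR}^{\rm had}$ within $0.6\sigma$. The leptonic left-right asymmetry, which was unchanged in Ref.~\cite{DKR1}, also improves. The total $\chi^2$ falls from 19.6 to 4.9.

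\begin{table}[t]
\caption{Data~\cite{EWWG,JJ}, as compiled in Ref.~\cite{DKR1} except for $\sigma^0_{\rm had}$, and predictions. The SM and DKR values are quoted from Ref.~\cite{DKR1}, with the $\chi^2$ recomputed from the entries shown. The DKR values omit the absorptive mixing; see Eq.~(\ref{eq:flip}) for its effect.}
\label{tab:fit}
\begin{tabular}{lc@{\quad}cc@{\quad}cc@{\quad}cc}
\hline\hline
Quantity & Exp. value & SM & $\chi^2$ & DKR & $\chi^2$ & Eq.~(\ref{eq:point}) & $\chi^2$\\
\hline
$\sigma^0_{\rm had}$ [nb] & 41.4802(325) & 41.481 & 0.0 & 41.529 & 2.3 & 41.499 & 0.3\\
$R_b(-2)$ & 0.2142(27) & 0.2150 & 0.1 & 0.2156 & 0.3 & 0.2152 & 0.1\\
$R_b^0$ & 0.21629(66) & 0.21580 & 0.6 & 0.21670 & 0.4 & 0.21637 & 0.0\\
$R_b(+2)$ & 0.2177(24) & 0.2155 & 0.8 & 0.2177 & 0.0 & 0.2163 & 0.3\\
$R_e^0$ & 20.804(50) & 20.737 & 1.8 & 20.765 & 0.6 & 20.752 & 1.1\\
\hline
$A_{FB}^b(-2)$ & 0.0560(66) & 0.0638 & 1.4 & 0.0577 & 0.1 & 0.0575 & 0.1\\
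$A_{FB}^b({\rm pk})$ & 0.0982(17) & 0.1014 & 3.5 & 0.0979 & 0.0 & 0.0983 & 0.0\\
$A_{FB}^b(+2)$ & 0.1125(55) & 0.1255 & 5.6 & 0.1136 & 0.0 & 0.1129 & 0.0\\
$A_b$ & 0.923(20) & 0.9346 & 0.3 & 0.9237 & 0.0 & 0.9085 & 0.5\\
$A_{FB}^{0,e}$ & 0.0145(25) & 0.0165 & 0.6 & 0.0174 & 1.3 & 0.0177 & 1.6\\
$A_{LR}^{\rm had}$ & 0.15138(216) & 0.14739 & 3.4 & 0.15014 & 0.3 & 0.15011 & 0.3\\
$A_{LR}^{\rm lept}$ & 0.1544(60) & 0.1473 & 1.4 & 0.1473 & 1.4 & 0.1502 & 0.5\\
\hline
\multicolumn{2}{l}{$\chi^2$ of the seven asymmetries} & & 16.3 & & 3.2 & & 3.0\\
\multicolumn{2}{l}{total $\chi^2$} & & 19.6 & & 6.7 & & 4.9\\
\hline\hline
\end{tabular}
\end{table}

The treatment of radiation can be checked in the SM, where $\gamma$--$Z$ interference adds $\frac32q_b\av{x}$ to $A_{FB}^b$. This gives steps of $0.0380$ and $0.0239$ between the three energies, while the full calculation quoted in Table~\ref{tab:fit} gives $0.0376$ and $0.0241$.

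We estimate the other omitted effects as follows. Photon exchange and $\gamma$--$Z$ mixing also contribute about $0.01$ to $v$ and $0.001$ to $u$ and $w$. These terms are included in the SM values, and their products with the $Z'$ amplitudes change the observables by about $10^{-4}$ or less. The same holds for the other photon-induced $Z'$ couplings and for the quadratic terms that we dropped. In Bhabha scattering, the interference of the $Z'$ with the photon depends on the acceptance. Its relative size is about $2(e^2\gamma_Z/g_e^2)\,|s/t|\,\lambda_e^2|W|\sim5\times10^{-4}$ for a typical momentum transfer, $|s/t|\simeq3.5$, which is $0.2\sigma$ in $R_e^0$ and $A_{FB}^{0,e}$. Finally, the peak data were taken at slightly different energies and with a finite beam spread. Raising the peak energy by 50 MeV moves the predictions by up to $0.2\sigma$. Our $\chi^2$ is therefore uncertain by roughly one unit.

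{\bf Other fits.}
Consider any model that only makes small, energy independent shifts in the Z couplings. With the partial widths held near their measured values, the seven asymmetries depend on $\delta A_e$ and $\delta A_b$ alone. The $\gamma$--$Z$ term in $A_{FB}^b$ is proportional to $\sqrt{1+S_b}$, and so to linear order
\[
\delta A_{FB}^b=0.701\,\delta A_e+(0.111-0.025\av{x})\,\delta A_b,\qquad \delta A_{FB}^{0,e}=0.221\,\delta A_e,\qquad\delta A_{LR}=\delta A_e .
\]
Least squares gives $\delta A_e=0.0022$, $\delta A_b=-0.038$ and $\chi^2=8.5$. This is the minimum for the whole class, to be compared with 3.0 for Eq.~(\ref{eq:point}). Our solution does better because direct $Z'$ exchange lowers $A_{FB}^b$ without lowering $A_{LR}$ or $A_b$ at first order, and does so most strongly at $+2$ GeV.

The published DKR predictions give a total $\chi^2$ of 6.7 in Table~\ref{tab:fit}. They were tuned to the old value of $\sigma^0_{\rm had}$, for which they give 4.6 and our point gives 5.9. The two sets of numbers thus describe the data about equally well. However, once the absorptive mixing is included, $A_{LR}^{\rm had}$ and $R_b^0$ alone contribute about 20 to the $\chi^2$ at the DKR point.

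{\bf Other constraints.}
The increase of $A_{LR}$ by $0.0029$ also appears in the $\tau$-polarization value of $A_e$, and it raises each of the other forward-backward asymmetries by $\frac34A_f\times0.0029$. For that value of $A_e$ together with $A_{FB}^{0,\mu}=0.0169(13)$, $A_{FB}^{0,\tau}=0.0188(17)$ and $A_{FB}^{0,c}=0.0707(35)$~\cite{EWWG}, the $\chi^2$ is 3.4 both with and without the $Z'$. The leptons improve and the charm quark gets worse.

The $Z'$ lies in a gap between the high statistics LEP energies. At the early scan point near 92.0 GeV, Eqs.~(\ref{eq:shifts})--(\ref{eq:entries}) give $\delta\sigma_{\rm had}/\sigma_{\rm had}=0.3\%$, while the error is about $1\%$ per experiment~\cite{DKR2}. At LEP 2 energies the $b\bar b$ cross section changes by only about $1\%$.

The weak mixing angle is now also measured at hadron colliders, where it agrees with the SM within errors of $3\times10^{-4}$~\cite{Tev,CMSsw}. These experiments cannot resolve the $Z'$ and average over the Z line shape. With the weight $1/[\pi(x^2+1)]$, closing the contour in the upper half plane gives $T=1/(i-a)=-0.32-0.84i$. The average shift of $A_e$ in the dielectron channel is then $3\times10^{-4}$, nine times smaller than at SLD. It corresponds to $\delta\sin^2\theta_{\rm eff}=-4\times10^{-5}$. The model therefore predicts that SLD sees a deviation and hadron colliders do not.

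The rate for $b\bar b\to Z'$ is $\lambda_b^2=0.26$ times that for $b\bar b\to Z$, compared to 2.9 times at the DKR point. Using $\sigma(b\bar b\to Z)=28.3$ pb at the Tevatron and $1.5$ nb at 14 TeV~\cite{MMW}, we find 7 pb and 0.4 nb. The $Z'$ decays almost entirely to $b\bar b$. The Tevatron limits quoted in Ref.~\cite{DKR1}, which were close to the DKR prediction, are more than an order of magnitude above ours. At the LHC the signal overlaps the $Z\to b\bar b$ peak in events with additional b-quarks. We have not recast the LHC searches in this final state~\cite{CMSbb} for a vector boson.

{\bf Conclusions and Outlook.}
Without mass mixing, no set of vector bosons can lower the total Z-pole cross section for right-handed electrons below its pure Z value, although the LEP and SLD data prefer such a decrease. In the $Z'$ model of Ref.~\cite{DKR1}, restoring unitarity reverses the shifts of $A_{LR}^{\rm had}$ and $R_b$. The idea of a $Z'$ near the Z-pole nevertheless works. A narrow state at 91.7 GeV, with orthogonal couplings and a small mass mixing, accounts for both sides of the puzzle and for the energy dependence of $A_{FB}^b$ with four parameters.

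The deviations are each only about $2\sigma$ and the parameters were chosen after seeing the data, so the improvement in $\chi^2$ is not evidence for a new particle. We have also treated the couplings as free parameters. A gauge invariant completion, for example with vector-like fermions as in Ref.~\cite{DKR2}, and a fit to the run-by-run data remain to be done.

The solution is easy to test. At $\sqrt s=91.69$ GeV, Eq.~(\ref{eq:entries}) gives $n=0.14$, so that $R_b$ exceeds the SM value by about $10\%$ before smearing with the beam spread. A short run of a future Z factory half a GeV above the peak would either find this resonance or exclude it.

\end{document}
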